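# Lower central and derived series of all groups between the pure and the full braid group of a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a compact connected surface. For every group between $P_n(S)$ and $B_n(S)$ we decide whether it is residually nilpotent and whether it is residually soluble. We compute the intersection of its derived series, and we decide whether its derived and lower central series stop. In particular, we settle the one case left open in the classification of Darné, Palmer and Soulié, and we prove their conjecture on stopping indices.

## 1. Introduction

Let $S$ be a compact connected surface, possibly non-orientable and possibly with boundary. For $G\le\mathfrak S_n$, let $B_G(S)$ be the preimage of $G$ in $B_n(S)$. These are exactly the groups between $P_n(S)$ and $B_n(S)$. Young subgroups $G=\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_l}$ give the *partitioned* braid groups $B_{n_1,\dots,n_l}(S)$.

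We write $\Gamma_k$ for the lower central series (LCS). A series *stops* if it is eventually constant. The LCS *stops at $\Gamma_k$* if $k$ is least with $\Gamma_k=\Gamma_{k+1}$.

### Known results

**Full braid groups.** Guaschi and Pereiro [GP], building on [GL, BGG, BB, GG1, GG2, BG], completed the proof that for closed $S$ the group $B_n(S)$ is residually nilpotent exactly when $n\le2$, and residually soluble exactly when $n\le4$. (The 2018 preprint of [GP] misprints two of these bounds, as $n\le5$ for the torus and $n\le3$ for $\mathbb RP^2$.)

**Pure braid groups.** Let $S\ne\mathbb S^2,\mathbb RP^2$ and $n\ge 2$. Then $P_n(S)$ is residually torsion-free nilpotent if $S$ is orientable [FR, BGG, BB], and residually $2$ otherwise [BG]. Darné and Suciu [DS] showed that in the second case it is not residually $p$ for any odd prime $p$.

**Partitioned braid groups.** Darné, Palmer and Soulié [DPS] decided whether the LCS stops for all partitioned surface braid groups except $B_{2,m}(\mathbb RP^2)$, $m\ge3$. For $B_{2,m}(\mathbb S^2)$ and $B_{1,m}(\mathbb RP^2)$ they found the stopping index up to an ambiguity of $1$ and conjectured its value (see their Introduction and Table 2).

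### New results

We treat every permutation group $G$ on every compact surface.

**Theorem A.** *Let $n\ge3$ and $G\le\mathfrak S_n$.*

1. *$B_G(S)$ is residually $p$ if and only if $G$ is a $p$-group and either $p=2$, or $S$ is orientable and is not the sphere.*
2. *$B_G(S)$ is residually nilpotent if and only if $G$ is a $p$-group for some prime $p$, with $p=2$ if $S$ is non-orientable.*
3. *$B_G(S)$ is residually soluble if and only if $G$ is soluble.*

The main content is the necessity of these conditions. It is not formal, since residual properties do not pass to quotients. For example, a cyclic group $G$ of order $6$ never gives a residually nilpotent group.

Part 3 follows from a more precise result, which extends the Gorin–Lin theorem [GL] that $B_n'$ is perfect for $n\ge5$. Call $S$ *planar* if it embeds in $\mathbb S^2$.

**Theorem B.** *Let $K$ be the last term of the derived series of $G\le \mathfrak S_n$, and let $\Phi$ be the set of marked points fixed by $K$. Form $B_K(S\setminus\Phi)$ using the remaining marked points, and let $R$ be the image of $\Gamma_3B_K(S\setminus\Phi)$ in $B_G(S)$. Then $R$ is perfect, it maps onto $K$, and*
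$$\bigcap_k B_G(S)^{(k)}=R.$$
*If $S$ is planar, $\Gamma_3$ may be replaced by $\Gamma_2$. The derived series of $B_G(S)$ stops if and only if $|\Phi|\le\max(0,\chi(S)+1)$.*

The next theorem uses the following notation.

- $o_1(K)$ and $o_2(K)$ are the numbers of orbits of $K$ on points and on unordered pairs of distinct points.
- $O^p(G)$ is the smallest normal subgroup of $G$ of $p$-power index.
- A *Klein quadruple* of $K$ is a $K$-invariant set of four points such that $K$ preserves each of its three splittings into two pairs. Equivalently, $K$ acts on it through a possibly trivial subgroup of the normal four-group of $\mathfrak S_4$.

**Theorem C.** *Let $n\ge3$, and let $G\le\mathfrak S_n$ have $f$ fixed points. The LCS of $B_G(S)$ stops if and only if the relevant condition below holds.*

- **(a)** *$S$ non-planar, $S\neq\mathbb RP^2$: $o_1(G')=o_1(G)$ and $f=0$, except that $f\le1$ is allowed for the torus.*
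- **(b)** *$S$ a disc with $h\ge0$ holes: $o_2(G')=o_2(G)$ and $f\le\max(0,2-h)$.*
- **(c)** *$S=\mathbb S^2$: for every prime $p$, the group $K=O^p(G)$ has no Klein quadruple and $o_2(K)-o_1(K)=o_2(G)-o_1(G)$.*
- **(d)** *$S=\mathbb RP^2$: $O^2(G)$ has no fixed point or has at most two orbits.*

Finally, we resolve the cases left open in [DPS]. Let $v_2$ be the $2$-adic valuation.

**Theorem D.** *Let $m\ge3$. The LCS of $B_{2,m}(\mathbb RP^2)$ does not stop. That of $B_{2,m}(\mathbb S^2)$ stops at $\Gamma_{v_2(m)+2}$, and that of $B_{1,m}(\mathbb RP^2)$ stops at $\Gamma_{v_2(m)+3}$.*

For $n\le2$ every $B_G(S)$ is residually $2$ (see Section 3), so its LCS stops exactly when it is nilpotent.

## 2. Standard facts

We do not distinguish punctures from boundary components. Place the marked points $\Omega=\{1,\dots,n\}$, in order, at the vertices of a convex polygon in an oriented disc $D\subset S$. Relabelling the points replaces $B_G(S)$ by a conjugate in $B_n(S)$.

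For an arc $\alpha\subset D$ joining two marked points and avoiding the others, let $T_\alpha$ be the square of the half twist along $\alpha$. For the straight segment $[i,j]$ write $A_{ij}=T_{[i,j]}$, so that $A_{i,i+1}=\sigma_i^2$. Braids with disjoint supports commute. Let $L_i\trianglelefteq P_n(S)$ be the subgroup of braids in which only the point $i$ moves. The $L_i$ generate $P_n(S)$.

**(F1) Planar surfaces** [Bi]. The $A_{ij}$ generate $P_n(D)$. If $\alpha$ joins $gi$ to $gj$ with $g\in K$, then $T_\alpha$ is conjugate to $A_{ij}$ in $B_K(D)$. For distinct $i,j,k$, the braid $A_{ij}$ commutes with the product of $A_{ik}$ and $A_{jk}$ in a suitable order.

If $S$ is a disc with a set $H$ of holes, regard the holes as further vertices of the polygon, fixed by all permutations. The same statements then hold for $S$, with generators $A_{ij}$, $\{i,j\}\not\subset H$. These form a basis of $H_1(P_n(S))$.

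The group $P_n(\mathbb S^2)$ is a quotient of $P_n(D)$. Its abelianisation is defined by the $n$ relations $\sum_{j\neq i}A_{ij}=0$, which are linearly independent for $n\ge3$.

**(F2) Forgetting points** [FN, FV, V]. If $K$ fixes $\Phi\subset\Omega$ pointwise, there is an exact sequence
$$\pi_2(\mathrm{Conf}_{|\Phi|}S)\to B_K(S\setminus\Phi)\to B_K(S)\to P_{|\Phi|}(S)\to1.$$
The first map has central image. The first group is trivial unless $S=\mathbb S^2$ and $|\Phi|\in\{1,2\}$, or $S=\mathbb RP^2$ and $|\Phi|=1$. Conjugation by a braid is induced by the final homeomorphism of an ambient isotopy tracing that braid.

The group $P_2(\mathbb RP^2)$ has order $8$, and $P_2(\mathbb S^2)=1$. For $n\ge3$, the full twist $\Delta^2\in B_n(\mathbb S^2)$ is central of order $2$ and maps to the generator of $P_3(\mathbb S^2)\cong\mathbb Z/2$.

It follows that $P_k(S)$ is soluble for $k\le\max(0,\chi(S)+1)$, and contains a non-abelian free group for larger $k$.

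**(F3) Filling in the diagonals** (see [Go, DPS]). By general position, the kernel of $P_n(S)\to\pi_1(S)^n$ is normally generated by the $A_{ij}$. The quotient of $B_K(S)$ by this kernel is $\pi_1(S)^n\rtimes K$.

If $S$ is non-planar, then $A_{ij}\in P_n(S)'$: take the commutator of loops of $i$ and $j$ that cross exactly once. If $S$ is non-orientable, then $A_{ij}$ is conjugate in $P_n(S)$ to its inverse: carry $[i,j]$ around an orientation-reversing loop.

**(F4) Betti numbers.** Taking $K$-coinvariants of $H_1(P_n(S);\mathbb Q)$, (F1) and (F3) give, for $n\ge3$,
$$b_1(B_K(S))=\begin{cases}b_1(S)\,o_1(K)&S\text{ non-planar},\\ o_2(K)+h\,o_1(K)&S\text{ a disc with }h\text{ holes},\\ o_2(K)-o_1(K)&S=\mathbb S^2.\end{cases}$$

We also use the following facts about groups, where $N\trianglelefteq E$.

**(G1)** [Gr] If $N$ is residually $p$ and $E/N$ is a finite $p$-group, then $E$ is residually $p$. If $N$ is residually soluble and $E/N$ is soluble, then $E$ is residually soluble.

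**(G2)** [Gr] A finitely generated nilpotent group is residually of prime-power order. It is residually $p$ if its torsion subgroup is a $p$-group.

**(G3)** [H] If $N$ and $E/N'$ are nilpotent, then $E$ is nilpotent.

**(G4)** If $N$ is abelian and $E/N$ is cyclic with generator $s$, then $\Gamma_kE=(s-1)^{k-1}N$ for $k\ge2$.

## 3. An extension lemma

Call a prime $p$ *good* for $S$ if $p=2$, or if $S$ is orientable and is not the sphere. The next lemma is a variant, for extensions that need not split, of results in [BG, DS].

**Lemma 1.** *Let $p$ be good for $S$.*

1. *If $N$ is the kernel of a forgetful map $P_k(S)\to P_j(S)$, then $P_k(S)$ acts unipotently on $H_1(N;\mathbb F_p)$.*
2. *Let $1\to M\to E\to P_k(S)\to1$ be exact, with $M$ finitely generated and residually $p$. If $E$ acts unipotently on $H_1(M;\mathbb F_p)$, then $E$ is residually $p$.*

*Proof.* Let $N_j=\ker(P_k(S)\to P_j(S))$, and let $S_j$ be $S$ minus $j$ points. By (F2), $N_j/N_{j+1}$ is a quotient of $\pi_1(S_j)$. It equals $\pi_1(S_j)$ outside the exceptional cases of (F2). In those cases $p=2$ and it is a finite $2$-group.

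A pure braid acts trivially on $H_1(S;\mathbb F_p)$. The kernel of $H_1(S_j;\mathbb F_p)\to H_1(S;\mathbb F_p)$ is spanned by small loops around the removed points. A pure braid multiplies each of these by a sign, which is $+1$ if $S$ is orientable. So the action on $H_1(N_j/N_{j+1};\mathbb F_p)$ is unipotent. Right exactness of $H_1$ gives part 1.

For part 2, the same reasoning shows that $E$ acts unipotently on $H_1(E_j;\mathbb F_p)$, where $E_j$ is the preimage of $N_j$. By descending induction on $j$, it suffices to prove part 2 with $P_k(S)$ replaced by $P=N_j/N_{j+1}$.

If $P$ is finite, use (G1). Otherwise $P$ is free or is an infinite closed surface group, orientable if $p$ is odd. Such a group is residually $p$, so we need only detect elements of $M$. After factoring out a characteristic subgroup of $M$, we may assume that $M$ is a finite $p$-group.

The automorphisms of $M$ acting trivially on $H_1(M;\mathbb F_p)$ form a $p$-group. Hence the centraliser $C$ of $M$ is a normal subgroup of $p$-power index in $E$. It is a central extension of a finite-index subgroup $P_0\le P$ by $Z(M)$.

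If $P_0$ is free, this extension splits. If $P_0$ is a closed surface group, pass to the orientable double cover if necessary, and then to a cyclic cover of degree $|M|$. The extension splits there, because restriction on $H^2(-;Z(M))\cong Z(M)$ is multiplication by the degree. A split central extension is a direct product, so it is residually $p$. Repeated use of (G1) shows that $E$ is residually $p$. ∎

Taking $M=1$ and using (G1), we see that **$B_G(S)$ is residually $p$ whenever $p$ is good and $G$ is a $p$-group.**

## 4. Proof of Theorem A, parts 1 and 2

### Sufficiency

The only remaining case is $S=\mathbb S^2$ with $G$ a $p$-group, $p$ odd. By (F2),
$$P_n(\mathbb S^2)=\langle\Delta^2\rangle\times P_{n-3}(\mathbb S^2\setminus3\text{ points}).$$
So $B_G(\mathbb S^2)/\langle\Delta^2\rangle$ is residually $p$, by Lemma 1 and (G1).

The transfer of the projection $P_n(\mathbb S^2)\to\langle\Delta^2\rangle$ is a homomorphism $B_G(\mathbb S^2)\to\langle\Delta^2\rangle$. It sends the central element $\Delta^2$ to $\Delta^{2|G|}\ne1$. Hence $B_G(\mathbb S^2)$ is residually nilpotent.

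### Necessity

Since $\Delta^2$ has order $2$, no $B_G(\mathbb S^2)$ is residually $p$ for odd $p$. If $S=\mathbb S^2$ and $n=3$, then $B_G(S)$ is a central extension of $G\le\mathfrak S_3$ by $\mathbb Z/2$, and the assertions are clear. We exclude this case from now on.

By (F2), each $L_i$ is then the free group $\pi_1(S\setminus(\Omega\setminus\{i\}))$. If $S\ne\mathbb S^2$, the $n-1$ loops $A_{ij}$, $j\neq i$, freely generate a subgroup of $L_i$, by van Kampen's theorem. If $S=\mathbb S^2$, any $n-2$ of them form a basis of $L_i$.

Two non-trivial normal subgroups of a free group intersect non-trivially. Since $1\ne A_{ij}\in L_i\cap L_j$, a normal subgroup of $P_n(S)$ that meets one $L_i$ non-trivially meets every $L_j$ non-trivially.

For a prime $q$, let $J_q$ be the intersection of the kernels of all homomorphisms from $B_G(S)$ to finite groups of order prime to $q$. Let $\Pi$ be the set of prime divisors of $|G|$, together with $2$ if $S$ is non-orientable.

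**Lemma 2.** *If $q\in\Pi$, then $J_q\cap L_i\ne1$ for all $i$, except possibly when $S=\mathbb S^2$, $n=4$, $q=2$ and $G$ contains no transposition.*

*Proof.* It suffices to treat one value of $i$, so we may relabel the points. If $S$ is non-orientable, then $A_{12}$ is conjugate to its inverse, and hence lies in $J_2\cap L_2$.

Now let $g\in G$ have order $q$. After relabelling, $g$ preserves $\{1,\dots,m\}$ and acts there as the permutation of a braid $\beta_1\in B_m$ chosen as follows.

- If $q$ is odd, take $m=q$ and $\beta_1=\sigma_1\cdots\sigma_{q-1}$.
- If $q=2$ and $g$ has a fixed point, take $m=3$ and the half twist $\beta_1=\Delta_3$.
- If $q=2$ and $g$ has no fixed point, take $m=4$ and the half twist $\beta_1=\Delta_4$.

In each case $\beta_1^q$ is central in $B_m$. Lift $g$ to $\beta=\beta_1\beta_2$, with $\beta_2\in\langle\sigma_{m+1},\dots,\sigma_{n-1}\rangle$. Then $\beta^q$ commutes with $A_{12}$. In a finite group of order prime to $q$, the image of $\beta$ is a power of the image of $\beta^q$. Therefore
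$$\beta A_{12}\beta^{-1}\equiv A_{12}\pmod{J_q}.$$

In the first two cases the left side is $A_{23}$. So $1\ne A_{12}A_{23}^{-1}\in J_q\cap L_2$.

In the third case the left side is $A_{34}$. Let $y\in L_2$ be the product of $A_{23}$ and $A_{24}$ that commutes with $A_{34}$. Then $[A_{12},y]\in J_2\cap L_2$. This element is non-trivial unless $S=\mathbb S^2$ and $n=4$. ∎

Suppose that $B_G(S)$ is residually $p$. Then $J_q=1$ for all $q\ne p$. If $S=\mathbb S^2$, we already know that $p=2$. So Lemma 2 gives $\Pi\subset\{p\}$, which proves part 1.

Suppose that $\Pi$ contains distinct primes $q,q'$. By (G2), $J_q\cap J_{q'}$ dies in every nilpotent quotient of $B_G(S)$. Outside the exception in Lemma 2, $J_q\cap L_2$ and $J_{q'}\cap L_2$ are non-trivial normal subgroups of a free group. They therefore intersect non-trivially, and $B_G(S)$ is not residually nilpotent.

In the exceptional case $G$ is the alternating group $\mathfrak A_4$. Placing the points at the vertices of a regular tetrahedron gives a map $SO(3)/\mathfrak A_4\to\mathrm{Conf}_4(\mathbb S^2)/\mathfrak A_4$. Its image on $\pi_1$ is a finite subgroup of $B_G(\mathbb S^2)$ mapping onto $\mathfrak A_4$. That subgroup is not nilpotent, so $B_G(\mathbb S^2)$ is not residually nilpotent. This proves part 2. ∎

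## 5. Two bounds on nilpotent quotients

Call a quotient $Q$ of $B_K(S)$ *pure* if $P_n(S)$ maps onto it. The cokernel of $P_n(S)\to Q$ is a common quotient of $Q$ and $K$. So soluble quotients are pure when $K$ is perfect, and finite $p$-quotients are pure when $K=O^p(G)$.

We work in the Lie ring $\operatorname{gr}Q=\bigoplus_k\Gamma_kQ/\Gamma_{k+1}Q$, adapting the disjoint support arguments of [DPS].

**Lemma 3.** *If $S$ is non-planar and every $K$-orbit has at least three points, then every pure nilpotent quotient $Q$ of $B_K(S)$ has class at most $2$.*

*Proof.* The classes of elements $x\in L_i$ generate $\operatorname{gr}_1Q$. By (F3), such a class depends only on the class of $x$ in $H_1(S)$ and on the $K$-orbit of $i$.

Hence $\operatorname{gr}_2Q$ is spanned by the classes of commutators $[x,y]$ with $x\in L_i$, $y\in L_j$ and $i\ne j$. These commutators die in $\pi_1(S)^n$. By (F3), $\operatorname{gr}_2Q$ is therefore spanned by the classes of the $A_{kl}\in\Gamma_2Q$.

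Each of our generators of $\operatorname{gr}_1Q$ can be represented by a loop of a point $i\notin\{k,l\}$ that avoids $[k,l]$. This loop commutes with $A_{kl}$. Thus $\operatorname{gr}_3Q=0$. ∎

We will use a counting identity familiar from the separation theorem of [BBMN]. If $K$ acts on a finite set with subsets $X,Y$, then
$$\frac1{|K|}\sum_{g\in K}|gX\cap Y|=\sum_{\text{orbits }O}\frac{|X\cap O|\,|Y\cap O|}{|O|}.\tag{1}$$
If this number is less than $1$, some $gX$ is disjoint from $Y$.

**Lemma 4.** *Suppose that $K$ has no Klein quadruple. Suppose also that either $S=\mathbb S^2$, or $S$ is a disc with $h$ holes and $K$ fixes at most $\max(0,2-h)$ points of $\Omega$. Then every pure nilpotent quotient $Q$ of $B_K(S)$ is abelian.*

*Proof.* Let $H$ be the set of holes, empty for the sphere. For a pair $e\subset\Omega\cup H$ with $e\not\subset H$, let $t_e$ be the class of $A_e$ in $\operatorname{gr}_1Q$. We must show that all brackets $[t_e,t_{e'}]$ vanish.

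Call $e,e'$ *compatible* if, for some $g\in K$, the pair $ge$ equals $e'$ or is disjoint from $e'$. Disjoint pairs can be joined by disjoint arcs, so compatible pairs have zero bracket by (F1). It remains to treat two sides of a triangle $\{i,j,k\}$.

If $j,k\in H$, then $h\ge2$. So $i$ is not fixed, and $\{i,j\},\{i,k\}$ are compatible.

Otherwise (F1) gives
$$[t_{ij},t_{jk}]=[t_{jk},t_{ki}]=[t_{ki},t_{ij}],$$
so it suffices to find two compatible sides.

Suppose first that the triangle lies in a $K$-invariant four-point subset of $\Omega$. Its three sides belong to the three different splittings of that subset. As the subset is not a Klein quadruple, some $g$ carries one splitting to another. The corresponding sides are compatible.

The remaining cases, up to renaming $i,j,k$, are as follows.

- *All three points lie in one orbit $O$.* If $|O|=3$, the sides lie in one orbit. If $|O|\ge5$, apply (1), using $4/|O|<1$.
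- *$i,j$ lie in an orbit $O$ with $|O|\ge3$, and $k\notin O$.* Apply (1) to $\{i,j\},\{j,k\}$, using $2/|O|<1$.
- *$\{i,j\}$ is an orbit.* If $k$ is fixed, then $\{i,k\},\{j,k\}$ lie in one orbit. Otherwise the orbit of $k$ has at least three points. Apply (1) to these two sides, using $\frac12+\frac13<1$.
- *The points lie in three different orbits, and $j$ is not fixed.* Apply (1) to $\{i,j\},\{j,k\}$.
- *All three points are fixed.* The hypotheses force $S=\mathbb S^2$. There is only one such triangle, since four fixed points would form a Klein quadruple. By (F1) and the previous cases,
$$0=\Big[t_{ij},\sum_{l\ne i}t_{il}\Big]=[t_{ij},t_{ik}].$$

Thus $\operatorname{gr}_2Q=0$. ∎

## 6. The derived series

**Lemma 5.** *Let $K\le\mathfrak S_n$ be perfect with no fixed point. If $e\subset\Omega$ is a pair and $Y\subset\Omega$ has at most three points, then $ge\cap Y=\varnothing$ for some $g\in K$.*

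*Proof.* All orbits have at least five points, because $\mathfrak S_4$ is soluble. If the points of $e$ lie in different orbits, (1) is at most $3/5$. If they lie in one orbit $O$ with $|O|\ge7$, it is at most $6/7$.

If $|O|=5$, then $K$ acts on $O$ as $\mathfrak A_5$. If $|O|=6$, the induced group is transitive and insoluble, so it contains a $5$-cycle by Burnside's $p^aq^b$ theorem. In both cases $K$ is $2$-transitive on $O$, and $O\setminus Y$ contains a pair. ∎

**Proposition 6.** *If $K$ is perfect with no fixed point, then $B_K(D)'$ is perfect.*

*Proof.* Put $B=B_K(D)$ and suppose that $B'\ne B''$. Then $B'/B''$ is a non-zero finitely generated $\mathbb Z[B/B']$-module, so it has a simple quotient $W$. We obtain a metabelian quotient $Q$ of $B$ with $Q'=W\neq 1$. It is pure, so it is generated by the images of the $A_e$.

The group $Q$ acts on $W$ through an abelian group. So the fixed subgroup of any $x\in Q$ is a submodule, and is either $W$ or trivial. Call a pair $e$ *active* if $A_e$ acts non-trivially on $W$. Call an arc active if its pair of endpoints is active. By (F1), the set of active pairs is $K$-invariant, and $T_\alpha$ acts non-trivially exactly when $\alpha$ is active.

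Suppose that no pair is active. Then $Q'$ is central, so a commutator in $Q$ depends only on the conjugacy classes of its entries. By Lemma 5 and (F1), any $A_e$ is conjugate to a twist $T_\alpha$ whose arc is disjoint from a given segment $[i,j]$. Hence $Q$ is abelian, a contradiction.

So we may assume, after relabelling, that $\alpha=[1,2]$ is active. For an active arc $\gamma$, let $C(\gamma)$ be the centraliser of $T_\gamma$ in $Q$. It meets $Q'$ trivially, so it is abelian. If $\gamma$ is active and disjoint from $\alpha$, then $T_\alpha\in C(\gamma)$, and therefore
$$C(\gamma)\subset C(\alpha).$$

We claim that every $A_{ij}$ lies in $C(\alpha)$. Since $\alpha$ is a side of the polygon, this is clear unless $\{i,j\}$ shares exactly one point with $\{1,2\}$. In that case $\alpha\cup[i,j]$ is an arc containing three marked points. By Lemma 5, some active pair avoids these three points. The complement of an arc is connected, so this pair is joined by an arc $\gamma$ disjoint from $\alpha\cup[i,j]$. Then $A_{ij}\in C(\gamma)\subset C(\alpha)$.

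Thus $Q=C(\alpha)$ is abelian, again a contradiction. ∎

**Proposition 7.** *Let $K$ be perfect with no fixed point, and let $Q$ be a soluble quotient of $B_K(S)$. Then the $A_{ij}$ generate a central subgroup of $Q$ with abelian quotient. Consequently $\Gamma_3B_K(S)$ is perfect. If $S$ is planar, it equals $\Gamma_2B_K(S)$.*

*Proof.* By Proposition 6, the image of $B_K(D)$ in $Q$ is abelian. So in $Q$ the $A_{ij}$ commute, and $A_{ij}=A_{gi,gj}$ for $g\in K$.

The group $Q$ is pure, so it is generated by the images of the $L_k$. Each $L_k$ is generated by the $A_{kl}$ and by loops $x$ of the point $k$ that meet the filled polygon only at $k$. Given $i,j$, choose $g\in K$ with $k\notin\{gi,gj\}$. Then $x$ commutes with $A_{gi,gj}$, which equals $A_{ij}$ in $Q$. So $A_{ij}$ is central.

By (F3), $Q/\langle A_{ij}\rangle$ is a soluble quotient of $\pi_1(S)^n\rtimes K$. The perfect group $K$ dies in it. So each factor $\pi_1(S)$ has the same image as some other factor, with which it commutes. The quotient is therefore abelian.

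Put $B=B_K(S)$ and apply this to $Q=B/B'''$. We get
$$B''\subset\Gamma_3B\subset B'''\subset B'',$$
so $\Gamma_3B$ is perfect. The planar statement follows by applying Lemma 4 to $B/\Gamma_3B$. ∎

### Proof of Theorem B and of Theorem A, part 3

Put $N=B_K(S\setminus\Phi)$, which is trivial if $K=1$. By Proposition 7, $R$ is perfect and the planar statement holds. Also $R$ maps onto $\Gamma_3K=K$. Being perfect, $R$ lies in every term of the derived series of $B_G(S)$.

Some term of that series lies in $B_K(S)$, and $R$ is normal in $B_K(S)$ by (F2). So the reverse inclusion will follow once we show that $E=B_K(S)/R$ is residually soluble. There is an exact sequence
$$1\to M\to E\to P_{|\Phi|}(S)\to1,\tag{2}$$
where $M$ is a quotient of $N/\Gamma_3N$.

If $P_{|\Phi|}(S)$ is soluble, then so is $E$. Assume that it is not. Then $\Phi\ne\varnothing$, and $M=N/\Gamma_3N$ by (F2). If $S=\mathbb S^2$, removing three points of $\Phi$ from $S$ replaces $E$ by a subgroup of index $2$. By (G1) we may therefore assume that $S\ne\mathbb S^2$.

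Since $R$ maps onto $K$, the group $P_n(S)$ maps onto $E$, and $\ker(P_n(S)\to P_{|\Phi|}(S))$ maps onto $M$. By Lemma 1(1), $E$ acts unipotently on $H_1(M;\mathbb F_p)$ for every good prime $p$.

*Suppose that $S$ is orientable.* All primes are then good. By (G2), each non-trivial $x\in M$ survives in a finite $p$-group $M/M_0$, for some prime $p$ and some characteristic subgroup $M_0$. By Lemma 1(2), $E/M_0$ is residually $p$. Elements outside $M$ survive in $P_{|\Phi|}(S)$, which is residually $2$. So $E$ is residually nilpotent.

*Suppose that $S$ is non-orientable.* By (F3), $M/M'$ is a direct sum of copies of $H_1(S\setminus\Phi)$, so it is torsion-free. By Proposition 7 and (F3), $M'$ is generated by central elements $A_{ij}$, each conjugate to its inverse. So $M'$ is a finite $2$-group. By (G2), $M$ is residually $2$, and by Lemma 1(2) so is $E$.

This proves the formula for $R$. The derived series stops exactly when $B_G(S)/R$ is soluble. By (2), this happens exactly when $P_{|\Phi|}(S)$ is soluble, and (F2) gives the stated criterion.

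Finally, $R=1$ exactly when $K=1$, that is, when $G$ is soluble. ∎

## 7. When the lower central series stops

For a finitely generated group $E$, let $c_p(E)$ be the supremum of the nilpotency classes of its finite $p$-quotients. By (G2), the LCS of $E$ stops if and only if $\sup_pc_p(E)<\infty$.

**Lemma 8.** *Let $E$ be finitely generated, and let $N\trianglelefteq E$ have $p$-power index. Then $c_p(E)<\infty$ if and only if $c_p(N)<\infty$ and $b_1(N)=b_1(E)$.*

*Proof.* A normal subgroup of $p$-power index in $N$ has a core of $p$-power index in $E$. So the pro-$p$ completion $\widehat N$ is an open normal subgroup of $\widehat E$, with quotient $E/N$. Its abelianisation is $U=H_1(N)\otimes\mathbb Z_p$. The equality $b_1(N)=b_1(E)$ says exactly that $E/N$ acts trivially on $U\otimes\mathbb Q_p$.

If $\widehat E$ is nilpotent, then so is $\widehat N$. The finite group $E/N$ then acts unipotently on $U\otimes\mathbb Q_p$, and hence trivially.

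Conversely, suppose that $\widehat N$ is nilpotent and that this action is trivial. The $p$-group $E/N$ acts nilpotently on the torsion subgroup of $U$, which is a finite $p$-group. So $\widehat E/\widehat N'$ is nilpotent, and (G3) shows that $\widehat E$ is nilpotent. ∎

**Lemma 9.** *On a finite $G$-set, $G'$ has the same orbits as $G$ if and only if $O^p(G)$ has the same orbits as $G$ for every prime $p$.*

*Proof.* A normal subgroup $N$ is transitive on $Gx$ exactly when $NG_x=G$. For $N=O^p(G)$, this fails exactly when $G_x$ lies in a normal subgroup of index $p$. For $N=G'$, it fails exactly when $G_x$ lies in a normal subgroup of prime index. ∎

For the projective plane we need one more computation. Suppose that $K$ fixes a point $x$, and that its other orbits have sizes $m_1,\dots,m_r$. Let $N=B_K(\mathbb RP^2\setminus\{x\})$. The strands belonging to one orbit form a $1$-cycle in the Möbius band $\mathbb RP^2\setminus\{x\}$. Taking homology classes gives a surjection $\eta:N\to\mathbb Z^r$.

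**Lemma 10.** *The group $B_K(\mathbb RP^2)$ contains $N/\langle z\rangle$ with index $2$, where $z$ is a central pure braid with $\eta(z)=4(m_1,\dots,m_r)$. The non-trivial coset acts by $-1$ on the quotient $\mathbb Z^r/\langle\eta(z)\rangle$.*

*Proof.* Apply (F2), and let $z$ be the image of a generator of $\pi_2(\mathbb RP^2)$. Forgetting all strands of $z$ but one gives a generator of the kernel of
$$\mathbb Z=\pi_1(\mathbb RP^2\setminus\{x\})\to P_2(\mathbb RP^2).$$
The image of this map has order $4$, so each strand has class $\pm4$. The signs agree, because $z$ is central in the full braid group of the Möbius band. Replacing $z$ by its inverse if necessary gives the formula.

A braid in the non-trivial coset carries $x$ around an orientation-reversing loop. Its homeomorphism reverses the small loop around $x$, which is twice a generator of $H_1(\mathbb RP^2\setminus\{x\})$. So it acts on that group by $-1$. ∎

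### Proof of Theorem C

Write $K_p=O^p(G)$. By Lemma 8, if the LCS of $B_G(S)$ stops, then for every prime $p$
$$c_p(B_{K_p}(S))<\infty\quad\text{and}\quad b_1(B_{K_p}(S))=b_1(B_G(S)).\tag{3}$$
Conversely, (3) for all $p$ implies that the LCS stops, provided that $c_p(B_{K_p}(S))\le2$ for all odd $p$. This is because $K_p=G$ for all but finitely many $p$.

Recall that the finite $p$-quotients of $B_{K_p}(S)$ are pure. Note also that if the LCS of a group stops, then so does that of every quotient.

**(a)** Here $b_1(S)>0$. By (F4) and Lemma 9, the Betti equalities in (3) hold for all $p$ exactly when $o_1(G')=o_1(G)$. Assume this. Then $G$ has no orbit of size $2$.

If $f=0$, all orbits of every $K_p$ have at least three points. By Lemma 3, the LCS stops.

Suppose that $S$ is the torus. If $f=1$, translating the fixed point $x$ to the origin gives $B_G(S)\cong\mathbb Z^2\times B_G(S\setminus\{x\})$. The LCS then stops by the previous case. If $f\ge2$, the group maps onto $P_2(S)$, which is residually $2$ and not nilpotent. So the LCS does not stop.

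Suppose that $S$ is not the torus and that $G$ fixes a point $x$. Unless $S$ is the Möbius band, the quotient $\pi_1(S)$ is residually $2$ and not nilpotent. So the LCS does not stop.

For the Möbius band, take the total homology class $B_G(S\setminus\{x\})\to H_1(S\setminus\{x\})\cong\mathbb Z^2$. By (F2), its kernel is normal in $B_G(S)$, with quotient $E=\mathbb Z^2\rtimes\mathbb Z$. A generator of $\mathbb Z$ negates the class $t\neq 0$ of the small loop around $x$, and acts trivially on $\mathbb Z^2/\mathbb Zt=H_1(S)$. By (G4), $\Gamma_2E$ is a non-zero subgroup of $\mathbb Zt$, and $\Gamma_{k+1}E=2\Gamma_kE$ for $k\ge2$. So the LCS does not stop.

**(b)** Suppose that the LCS stops. The numbers $o_1$ and $o_2$ cannot decrease on passing to a subgroup. So (3) and (F4) give $o_2(K_p)=o_2(G)$ for all $p$, and Lemma 9 gives $o_2(G')=o_2(G)$. Moreover, the residually $2$ quotient $P_f(S)$ must be nilpotent. By (F2), $f\le\max(0,2-h)$.

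Conversely, assume these two conditions. By Lemma 9, each $K_p$ has the same orbits on pairs as $G$. It therefore has the same invariant subsets of size at least $2$. Taking complements, and using $n\ge3$, it has the same fixed points as well. So $o_1(K_p)=o_1(G)$, and the Betti equalities hold.

A Klein quadruple of $K_p$ would be one of $G$, since its splittings are invariant sets of pairs. Then $G'$ would act trivially on it. So $G$ would preserve each of its six pairs, and hence fix its four points. This contradicts $f\le2$. Lemma 4 now gives $c_p(B_{K_p}(S))\le1$, and the LCS stops.

**(c)** By (F4), the stated equalities are the Betti equalities in (3). If $K_p$ has no Klein quadruple, Lemma 4 gives $c_p(B_{K_p}(\mathbb S^2))\le1$.

If $K_p$ has a Klein quadruple, the cross-ratio of those four points defines a map
$$\mathrm{Conf}_n(\mathbb S^2)/K_p\to\mathbb C\setminus\{0,1\}.$$
This map is surjective on $\pi_1$. So $B_{K_p}(\mathbb S^2)$ has a free quotient of rank $2$, and $c_p(B_{K_p}(\mathbb S^2))=\infty$.

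**(d)** All the Betti numbers in (3) vanish. By (F3), the abelianisation of $P_n(\mathbb RP^2)$ is $(\mathbb Z/2)^n$. So for odd $p$, every pure finite $p$-quotient is trivial. The LCS therefore stops exactly when $c_2(B_K(\mathbb RP^2))<\infty$, where $K=O^2(G)$.

The group $K$ has no quotient of order $2$, and hence no orbit of size $2$. If it has no fixed point, Lemma 3 gives $c_2\le2$. Otherwise we use the notation of Lemma 10.

If $r=1$, then $m_1\ge3$. So $c_2(N)\le2$ by Lemma 3, and $b_1(N)=1$ by (F4). Since $\eta(z)\ne0$, we have $b_1(N/\langle z\rangle)=0$. Lemma 8 gives $c_2(B_K(\mathbb RP^2))<\infty$.

If $r\ge2$, the group $U=\mathbb Z^r/\langle\eta(z)\rangle$ is infinite. By Lemma 10, $B_K(\mathbb RP^2)$ has a quotient $E$ containing $U$ with index $2$, whose non-trivial coset acts by $-1$. By (G4), the finite $2$-group $E/2^kU$ has class at least $k$. So $c_2(B_K(\mathbb RP^2))=\infty$. ∎

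## 8. Proof of Theorem D

For $G=\mathfrak S_2\times\mathfrak S_m$, the group $O^2(G)=\mathfrak A_m$ has two fixed points and three orbits. By Theorem C(d), the LCS of $B_{2,m}(\mathbb RP^2)$ does not stop.

For the other two statements, let $N$ be the $m$-string braid group of the annulus or of the Möbius band. It is generated by the mutually conjugate elements $\sigma_1,\dots,\sigma_{m-1}$ and by a loop $\tau$ of the first point around the core. Its abelianisation is thus generated by $\sigma_2$ and $\tau$, which commute in $N$. Hence $\Gamma_2N=\Gamma_3N$.

Each of the two groups $B$ in question contains a quotient $N/\langle z\rangle$ with index $2$. The image of $N'$ is normal in $B$ and lies in every $\Gamma_kB$. So we may compute the stopping index in the quotient $E$ of $B$ by this image.

**The group $B_{1,m}(\mathbb RP^2)$.** Here $\sigma_2^2\in N'$ by (F3). So $\eta$ and the sign of the permutation identify $N/N'$ with $\mathbb Z\oplus\mathbb Z/2$. By Lemma 10, $E$ contains $\mathbb Z/4m\oplus\mathbb Z/2$ with index $2$, and the non-trivial coset acts by $(-1,1)$. By (G4),
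$$\Gamma_kE=2^{k-1}(\mathbb Z/4m)\qquad(k\ge2).$$
This stops at $k=v_2(4m)+1=v_2(m)+3$.

**The group $B_{2,m}(\mathbb S^2)$.** Put the first two points at $0$ and $\infty$, and let $w_1,\dots,w_m\in\mathbb C^*$ be the others. The winding numbers of
$$\prod_iw_i\qquad\text{and}\qquad\prod_{i\ne j}(1-w_i/w_j)$$
send $\tau$ to $(1,*)$ and $\sigma_2$ to $(0,1)$. They therefore identify $N/N'$ with $\mathbb Z^2$.

The principal $\mathbb C^*$-bundle $PGL_2(\mathbb C)\to\mathrm{Conf}_2(\mathbb S^2)$ maps to the fibration underlying (F2). Its base is simply connected, and $\pi_1PGL_2(\mathbb C)=\mathbb Z/2$. So the image of $\pi_2(\mathrm{Conf}_2\mathbb S^2)$ in $N$ is generated by the rotation $z$ through $4\pi$. This has winding numbers $(2m,0)$.

The non-trivial coset acts as the Möbius transformation $w\mapsto1/w$. This inverts the first product and preserves the second. So $E$ contains $\mathbb Z/2m\oplus\mathbb Z$ with index $2$, and the action is $(-1,1)$. By (G4),
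$$\Gamma_kE=2^{k-1}(\mathbb Z/2m)\qquad(k\ge2).$$
This stops at $k=v_2(2m)+1=v_2(m)+2$. ∎
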